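\documentclass[preprint,10pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\operatorname{st}}

\begin{document}
\begin{frontmatter}

\title{On Local Operations that Make All Vertex Links Equal \\ and on Triangulating 3-Manifolds with One Link Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a single triangulation $L$ of the 2-sphere such that every closed orientable 3-manifold has a simplicial triangulation in which the link of every vertex is isomorphic to $L$. This improves a theorem of Cooper and Thurston, who needed five link types, and shows that the smallest possible number is one. The proof uses a local operation whose effect can be tested on finitely many 3-spheres. We also prove that every triangulated 3-ball without interior vertices is an induced subcomplex of a vertex-transitive 3-sphere.
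\end{abstract}

\end{frontmatter}

\section{Introduction}

How much must a triangulation vary from vertex to vertex in order to describe an arbitrary manifold? For surfaces, Euler's formula shows that some variation is needed: if all vertices have degree $d$, then the Euler characteristic has the sign of $6-d$. There is a similar obstruction in every even dimension $n$. The Euler characteristic is a sum over the vertices of terms that depend only on the links, so $S^n$ and $S^{n-1}\times S^1$ cannot both be triangulated with one and the same link type.

In dimension three this argument gives nothing. In 1988 Cooper and Thurston \cite{CT} listed five triangulations of the 2-sphere that suffice as vertex links for all closed orientable 3-manifolds. Brady, McCammond and Meier \cite{BMM} later proved that the edge degrees can be restricted to 4, 5 and 6. The theorem of Cooper and Thurston leaves open how many link types are really needed. Five is the best published bound that we know of. To our recollection a reduction to three has been attributed to K.~Walker, but we know of no published account. Two related results do not give a fixed link for a given manifold. Walkup \cite{Walkup} showed that every closed 3-manifold has a neighbourly triangulation; there all links have the same number of vertices, but this number depends on the manifold. Gaifullin \cite{Gai} constructs manifolds with prescribed links, but there the manifold is not prescribed.

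In this article we settle the question.

\begin{theorem}\label{thm:main}
There is a triangulation $L$ of the 2-sphere such that every closed orientable 3-manifold has a triangulation in which the link of every vertex is isomorphic to $L$.
\end{theorem}

Here, as in \cite{CT}, triangulations are simplicial complexes. Passing to the dual cell decomposition and using Steinitz's theorem, we get the following reformulation.

\begin{corollary}\label{cor:dual}
There is a simple convex 3-polytope $C$ such that every closed orientable 3-manifold has a face-to-face decomposition into cells that are all combinatorially equivalent to $C$, with three cells around every edge and four around every vertex.
\end{corollary}

We take the notion of a local operation from the work of Brinkmann and Van den Camp \cite{BVdC} on local symmetry-preserving operations on embedded graphs. Such an operation glues a fixed patch into every chamber or double chamber of the graph. They show that any failure of polyhedrality is already visible in one or two patches. Therefore an operation that gives a polyhedral result for one polyhedral input does so for all of them. Our operation behaves similarly, one dimension higher and for a different property. We define a local operation that glues fixed patches into a triangulation, and we choose the patches so that all links become equal when the input is one of finitely many 3-spheres. The operation then has the same effect on every manifold that is assembled from pieces that look like these spheres.

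The patches are constructed in Section~\ref{sec:spheres} and the operation in Section~\ref{sec:operation}. In Section~\ref{sec:covers} we show that every closed orientable 3-manifold is a suitable input. Apart from standard piecewise linear topology, the only result that we use without proof is the theorem of Hilden, Lozano, Montesinos and Whitten \cite{HLMW} on coverings branched over the Borromean rings. The use of such coverings to control triangulations goes back to \cite{CT} and \cite{BMM}.

\section{Basic definitions}

All manifolds and maps are piecewise linear, and closed manifolds are assumed to be connected. A \emph{triangulation} is a finite simplicial complex, and we identify a simplex with its set of vertices. The \emph{star} $\st(\sigma)$ of a simplex $\sigma$ consists of the simplices containing $\sigma$ together with their faces. The \emph{link} of a vertex $v$ consists of the simplices of $\st(v)$ that do not contain $v$. The join of two complexes is denoted by $A*B$.

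A subcomplex $A$ of $K$ is \emph{induced} if every simplex of $K$ with all its vertices in $A$ belongs to $A$. A triangulation is \emph{vertex-transitive} if its automorphism group acts transitively on the vertices. In that case all links are isomorphic. By a \emph{tree} in $K$ we mean a tree formed by vertices and edges of $K$, not necessarily induced.

A \emph{ball} is a triangulated 3-ball. A simplex of a ball $B$ is \emph{interior} if it does not belong to $\partial B$. We call a ball \emph{hollow} if it has no interior vertices. It may have interior edges.

We will use three standard facts, see \cite{RS}. The closure of the complement of a 3-ball in the 3-sphere is a 3-ball. Gluing a 3-ball to a 3-manifold along a disc in both boundaries does not change the manifold. Finally, removing the interior of a 3-ball from a 3-manifold and gluing in another 3-ball does not change the manifold. Whenever we perform such a replacement, we have to check separately that the result is a simplicial complex, that is, that no two simplices have the same vertices.

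\section{Vertex-transitive spheres containing given balls}\label{sec:spheres}

We start with a family of spheres with cyclic symmetry. Such spheres are well known from bicyclic polytopes \cite{Smi} and from descriptions by difference cycles \cite{KL}, and the way in which we build them is that of layered triangulations \cite{JR}. For us it is important that they use only very few differences.

\begin{definition}
Let $f_0=1$, $f_1=2$ and $f_{i+2}=f_i+f_{i+1}$. For $m\ge 3$ let $N=f_{m+3}$. The complex $\Phi_m$ has vertex set $\Z_N$ and the tetrahedra
\[
\Delta_i(x)=\{x,\;x+f_i,\;x+f_{i+1},\;x+f_{i+2}\}\qquad (x\in\Z_N,\ 0\le i\le m).
\]
The \emph{length} of a pair $\{x,y\}\subset \Z_N$ is the distance between $x$ and $y$ on the cycle $0,1,\dots,N-1$.
\end{definition}

Note that $N=f_m+2f_{m+1}$, so that $f_{m+1}<N/2$.

\begin{lemma}\label{lem:fib}
$\Phi_m$ is a triangulation of the 3-sphere, and its edges are the pairs of length $f_0,\dots,f_{m+1}$.
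\end{lemma}

\begin{proof}
For $0\le i\le m-1$ let $\Sigma_i$ consist of the translates of the triangles $\{0,f_i,f_{i+2}\}$ and $\{0,f_{i+1},f_{i+2}\}$. As $f_i$ and $f_{i+1}$ are coprime, $\Sigma_i$ is a quotient of the triangular lattice by a group of translations, so it is a torus.

The tetrahedra $\Delta_0(x)=x+\{0,1,2,3\}$ form a closed chain in which consecutive members share a triangle. The boundary of the chain is $\Sigma_0$, so it is a solid torus. For $1\le i\le m-1$, the faces
\[
x+\{0,f_i,f_{i+1}\}\quad\text{and}\quad x+f_i+\{0,f_{i-1},f_{i+1}\}
\]
of $\Delta_i(x)$ are adjacent triangles of $\Sigma_{i-1}$, and the other two faces are triangles of $\Sigma_i$. Gluing on these tetrahedra layer by layer, we get a solid torus $V$ with boundary $\Sigma_{m-1}$.

Let $u=f_{m+1}$. This is a unit in $\Z_N$, and $f_m=-2u$ and $f_{m+2}=-u$ in $\Z_N$. So the tetrahedra $\Delta_m(x)=x+\{-2u,-u,0,u\}$ again form a closed chain. It is a solid torus $V'$ whose boundary consists of the translates of $\{0,f_m,f_{m+1}\}$ and $f_m+\{0,f_{m-1},f_{m+1}\}$, that is, $\partial V'=\Sigma_{m-1}$.

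The edges of the closed manifold $V\cup V'$ are the pairs $\{x,x+f_j\}$ with $0\le j\le m+1$, and these are all different. Its triangles are those of the $\Sigma_i$ and the translates of $\{0,1,2\}$ and $\{-u,0,u\}$. Comparing edge lengths shows that they have different vertex sets. Then the tetrahedra have different vertex sets too, so $V\cup V'$ is the simplicial complex $\Phi_m$.

Give the edge from $x$ to $x+f_j$ the integer weight $f_j$, and the reversed edge the weight $-f_j$. The boundary of every triangle of $V$ has weight $0$, and the cycle $0,1,\dots,N-1$, which generates $\pi_1(V)$, has weight $N$. The boundary of the triangle $\{-u,0,u\}$ of $V'$ lies in $V$ and has weight $2f_{m+1}+f_m=N$, so it generates $\pi_1(V)$ as well. Hence $\Phi_m$ is a simply connected union of two solid tori along their boundaries, and therefore a 3-sphere.
\end{proof}

Let $P=\Delta_0(0)\cup\dots\cup\Delta_{m-1}(0)$. This is the cone with apex $0$ over the strip of triangles $\{f_i,f_{i+1},f_{i+2}\}$, $0\le i\le m-1$. So $P$ is a ball, all its vertices and edges lie in $\partial P$, and every set of pairwise adjacent vertices of $P$ is a simplex of $P$. Different translates of $P$ have no tetrahedron in common. The next lemma says that we are completely free to change the inside of $P$.

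\begin{lemma}\label{lem:replace}
Let $P'$ be a hollow ball with $\partial P'=\partial P$. Replacing $P+s$ by $P'+s$ for all $s\in\Z_N$ turns $\Phi_m$ into a vertex-transitive triangulation $S$ of the 3-sphere. If two vertices of $P$ are adjacent in $S$ but not in $P$, then they form an interior edge of $P'$.
\end{lemma}

\begin{proof}
The non-adjacent pairs of vertices of $P$ are the pairs $\{f_i,f_j\}$ with $i+3\le j\le m+1$. We call them \emph{long}. The length $f_j-f_i$ of a long pair satisfies
\[
f_{j-1}=f_j-f_{j-2}<f_j-f_i<f_j<N/2 .
\]
So it is not the length of an edge of $\Phi_m$, and it determines first $j$ and then $i$. Therefore a long pair is not an edge of $\Phi_m$, and it is not a translate by $s\neq0$ of a long pair. This proves the last statement.

It remains to show that no interior simplex $\sigma$ of $P'$ has the same vertices as another simplex of $S$. If $\sigma$ contains a long pair, this follows from the previous paragraph. Otherwise its vertices are pairwise adjacent in $P$, so they form an interior simplex of $P$. That simplex has been removed and belongs to no other translate of $P$. As all its edges are edges of $\Phi_m$, it does not belong to another translate of $P'$ either.
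\end{proof}

\begin{lemma}\label{lem:hamilton}
Every hollow ball is an induced subcomplex of a hollow ball whose boundary has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Let $e$ be a boundary edge of a hollow ball. If we attach a cone with a new apex over the two boundary triangles containing $e$, we get a hollow ball that contains the old one as an induced subcomplex. On the boundary, the effect is the stellar subdivision of $e$. So it is sufficient to make the boundary Hamiltonian by subdividing edges.

Let $C$ be a cycle in the boundary that misses some vertex, and let $u$ be a vertex of $C$ with a neighbour outside $C$. Then there are consecutive neighbours $x_0,x_1,\dots,x_r,v$ around $u$, with $r\ge0$, such that $ux_0$ is an edge of $C$, the vertices $x_1,\dots,x_r$ lie on $C$, the edges $ux_1,\dots,ux_r$ do not, and $v$ is not on $C$. Subdivide $ux_1,\dots,ux_r$ in this order by new vertices $z_1,\dots,z_r$. Now $x_0,z_1,\dots,z_r,v,u$ is a path, and we use it to replace the edge $x_0u$ of $C$. The new cycle misses one vertex fewer, so the result follows by induction.
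\end{proof}

\begin{theorem}\label{thm:transitive}
For any finitely many hollow balls $H_1,\dots,H_n$ there is a vertex-transitive triangulation $S$ of the 3-sphere that contains a copy of each $H_j$ as an induced subcomplex.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hamilton} we may assume that each $\partial H_j$ has a Hamiltonian cycle. Let $m$ be large.

The vertex $f_0$ has the three neighbours $0,f_1,f_2$ in $\partial P$. Let $A$ be the disc formed by the triangles of $\partial P$ that do not contain $f_0$. The cone $P_1=\{f_0\}*A$ is a hollow ball with boundary $\partial P$, and all its interior edges contain $f_0$. It contains the join of the edge $\{0,f_0\}$ with the path $f_2,f_4,f_6,\dots$, and two non-consecutive vertices of this path are not adjacent in $P_1$.

As $m$ is large, we can choose disjoint subpaths, one for each $j$, where the $j$-th subpath has as many vertices as $H_j$. Fix $j$, let $y_1,\dots,y_t$ be this subpath, and let $Q_j$ be its join with $\{0,f_0\}$. Identify $y_1,\dots,y_t$, in this order, with the vertices of the Hamiltonian cycle of $\partial H_j$. The cycle divides $\partial H_j$ into two discs $D$ and $D'$ without interior vertices. Define
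\[
Q_j'=H_j\;\cup\;(\{0\}*D)\;\cup\;(\{f_0\}*D')\;\cup\;\{0,f_0,y_1,y_t\}.
\]
The first three parts form a ball bounded by the bipyramid over the cycle, and the last tetrahedron is glued on along the two triangles at the edge $y_1y_t$. So $Q_j'$ is a hollow ball with $\partial Q'_j=\partial Q_j$. Every interior simplex of $Q'_j$ contains two non-consecutive vertices of the path $y_1,\dots,y_t$. Therefore replacing each $Q_j$ by $Q_j'$ turns $P_1$ into a simplicial complex $P'$, which is a hollow ball with boundary $\partial P$. Let $S$ be the sphere given by Lemma~\ref{lem:replace}.

Let $\sigma$ be a simplex of $S$ with all its vertices in $H_j$. If $\sigma$ is a vertex or an edge $y_iy_{i+1}$, it belongs to $H_j$. Otherwise it contains two non-consecutive vertices of the path. By Lemma~\ref{lem:replace} they form an interior edge of $P'$, and this must be an interior edge of $Q_j'$. So $\sigma$ belongs to $Q'_j$. As it contains neither $0$ nor $f_0$, it belongs to $H_j$.
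\end{proof}

\section{A local operation that can be tested on spheres}\label{sec:operation}

A \emph{coloured triangulation} is a triangulation of a closed 3-manifold together with a map from its vertices to a fixed linearly ordered set of colours, such that adjacent vertices have different colours. Our operation has two steps. The first step is a triangulated version of the usual handle decomposition \cite{RS}. Its purpose is to assign every new vertex to exactly one old vertex.

\begin{definition}
Let $K$ be a coloured triangulation. The vertices of the complex $K^*$ are the pairs $(v,\sigma)$, where $\sigma$ is a simplex of $K$ and $v\in\sigma$. A set of such pairs is a simplex if it can be ordered as $(v_0,\sigma_0),\dots,(v_r,\sigma_r)$ so that
\[
\sig_{}^{}\!\!\!\!\!\!\!\!
\]
\end{definition}
\end{document}
```

The source above breaks off in the definition of $K^*$ because of a typesetting error. The complete paper follows.

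```latex
\documentclass[preprint,10pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\operatorname{st}}

\begin{document}
\begin{frontmatter}

\title{On Local Operations that Make All Vertex Links Equal \\ and on Triangulating 3-Manifolds with One Link Type}
\date{ }

\begin{abstract}
We prove that there is a single triangulation $L$ of the 2-sphere such that every closed orientable 3-manifold has a simplicial triangulation in which the link of every vertex is isomorphic to $L$. This improves a theorem of Cooper and Thurston, who needed five link types, and shows that the smallest possible number is one. The proof uses a local operation whose effect can be tested on finitely many 3-spheres. We also prove that every triangulated 3-ball without interior vertices is an induced subcomplex of a vertex-transitive 3-sphere.
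\end{abstract}

\end{frontmatter}

\section{Introduction}

How much must a triangulation vary from vertex to vertex in order to describe an arbitrary manifold? For surfaces, Euler's formula shows that some variation is needed: if all vertices have degree $d$, then the Euler characteristic has the sign of $6-d$. There is a similar obstruction in every even dimension $n$. The Euler characteristic is a sum over the vertices of terms that depend only on the links, so $S^n$ and $S^{n-1}\times S^1$ cannot both be triangulated with one and the same link type.

In dimension three this argument gives nothing. In 1988 Cooper and Thurston \cite{CT} listed five triangulations of the 2-sphere that suffice as vertex links for all closed orientable 3-manifolds. Brady, McCammond and Meier \cite{BMM} later proved that the edge degrees can be restricted to 4, 5 and 6. The theorem of Cooper and Thurston leaves open how many link types are really needed. Five is the best published bound that we know of. To our recollection a reduction to three has been attributed to K.~Walker, but we know of no published account. Two related results do not give a fixed link for a given manifold. Walkup \cite{Walkup} showed that every closed 3-manifold has a neighbourly triangulation; there all links have the same number of vertices, but this number depends on the manifold. Gaifullin \cite{Gai} constructs manifolds with prescribed links, but there the manifold is not prescribed.

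In this article we settle the question.

\begin{theorem}\label{thm:main}
There is a triangulation $L$ of the 2-sphere such that every closed orientable 3-manifold has a triangulation in which the link of every vertex is isomorphic to $L$.
\end{theorem}

Here, as in \cite{CT}, triangulations are simplicial complexes. Passing to the dual cell decomposition and using Steinitz's theorem, we get the following reformulation.

\begin{corollary}\label{cor:dual}
There is a simple convex 3-polytope $C$ such that every closed orientable 3-manifold has a face-to-face decomposition into cells that are all combinatorially equivalent to $C$, with three cells around every edge and four around every vertex.
\end{corollary}

We take the notion of a local operation from the work of Brinkmann and Van den Camp \cite{BVdC} on local symmetry-preserving operations on embedded graphs. Such an operation glues a fixed patch into every chamber or double chamber of the graph. They show that any failure of polyhedrality is already visible in one or two patches. Therefore an operation that gives a polyhedral result for one polyhedral input does so for all of them. Our operation behaves similarly, one dimension higher and for a different property. We define a local operation that glues fixed patches into a triangulation, and we choose the patches so that all links become equal when the input is one of finitely many 3-spheres. The operation then has the same effect on every manifold that is assembled from pieces that look like these spheres.

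The patches are constructed in Section~\ref{sec:spheres} and the operation in Section~\ref{sec:operation}. In Section~\ref{sec:covers} we show that every closed orientable 3-manifold is a suitable input. Apart from standard piecewise linear topology, the only result that the proof of Theorem~\ref{thm:main} takes from the literature is the theorem of Hilden, Lozano, Montesinos and Whitten \cite{HLMW} on coverings branched over the Borromean rings. The use of branched coverings over universal links to control triangulations goes back to \cite{CT} and \cite{BMM}.

\section{Basic definitions}

All manifolds and maps are piecewise linear, and closed manifolds are assumed to be connected. A \emph{triangulation} is a finite simplicial complex, and we identify a simplex with its set of vertices. The \emph{star} $\st(\sigma)$ of a simplex $\sigma$ consists of the simplices containing $\sigma$ together with their faces. The \emph{link} of a vertex $v$ consists of the simplices of $\st(v)$ that do not contain $v$. The join of two complexes is denoted by $A*B$.

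A subcomplex $A$ of $K$ is \emph{induced} if every simplex of $K$ with all its vertices in $A$ belongs to $A$. A triangulation is \emph{vertex-transitive} if its automorphism group acts transitively on the vertices. In that case all links are isomorphic. By a \emph{tree} in $K$ we mean a tree formed by vertices and edges of $K$, not necessarily induced.

A \emph{ball} is a triangulated 3-ball. A simplex of a ball $B$ is \emph{interior} if it does not belong to $\partial B$. We call a ball \emph{hollow} if it has no interior vertices. It may have interior edges.

We will use three standard facts, see \cite{RS}. The closure of the complement of a 3-ball in the 3-sphere is a 3-ball. Gluing a 3-ball to a 3-manifold along a disc in both boundaries does not change the manifold. Finally, removing the interior of a 3-ball from a 3-manifold and gluing in another 3-ball does not change the manifold. Whenever we perform such a replacement, we have to check separately that the result is a simplicial complex, that is, that no two simplices have the same vertices.

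\section{Vertex-transitive spheres containing given balls}\label{sec:spheres}

We start with a family of spheres with cyclic symmetry. Such spheres are well known from bicyclic polytopes \cite{Smi} and from descriptions by difference cycles \cite{KL}, and the way in which we build them is that of layered triangulations \cite{JR}. For us it is important that they use only very few differences.

\begin{definition}
Let $f_0=1$, $f_1=2$ and $f_{i+2}=f_i+f_{i+1}$. For $m\ge 3$ let $N=f_{m+3}$. The complex $\Phi_m$ has vertex set $\Z_N$ and the tetrahedra
\[
\Delta_i(x)=\{x,\;x+f_i,\;x+f_{i+1},\;x+f_{i+2}\}\qquad (x\in\Z_N,\ 0\le i\le m).
\]
The \emph{length} of a pair $\{x,y\}\subset \Z_N$ is the distance between $x$ and $y$ on the cycle $0,1,\dots,N-1$.
\end{definition}

Note that $N=f_m+2f_{m+1}$, so that $f_{m+1}<N/2$.

\begin{lemma}\label{lem:fib}
$\Phi_m$ is a triangulation of the 3-sphere, and its edges are the pairs of length $f_0,\dots,f_{m+1}$.
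\end{lemma}

\begin{proof}
For $0\le i\le m-1$ let $\Sigma_i$ consist of the translates of the triangles $\{0,f_i,f_{i+2}\}$ and $\{0,f_{i+1},f_{i+2}\}$. As $f_i$ and $f_{i+1}$ are coprime, $\Sigma_i$ is a quotient of the triangular lattice by a group of translations, so it is a torus.

The tetrahedra $\Delta_0(x)=x+\{0,1,2,3\}$ form a closed chain in which consecutive members share a triangle. The boundary of the chain is $\Sigma_0$, so it is a solid torus. For $1\le i\le m-1$, the faces
\[
x+\{0,f_i,f_{i+1}\}\quad\text{and}\quad x+f_i+\{0,f_{i-1},f_{i+1}\}
\]
of $\Delta_i(x)$ are adjacent triangles of $\Sigma_{i-1}$, and the other two faces are triangles of $\Sigma_i$. Gluing on these tetrahedra layer by layer, we get a solid torus $V$ with boundary $\Sigma_{m-1}$.

Let $u=f_{m+1}$. This is a unit in $\Z_N$, and $f_m=-2u$ and $f_{m+2}=-u$ in $\Z_N$. So the tetrahedra $\Delta_m(x)=x+\{-2u,-u,0,u\}$ again form a closed chain. It is a solid torus $V'$ whose boundary consists of the translates of $\{0,f_m,f_{m+1}\}$ and $f_m+\{0,f_{m-1},f_{m+1}\}$, that is, $\partial V'=\Sigma_{m-1}$.

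The edges of the closed manifold $V\cup V'$ are the pairs $\{x,x+f_j\}$ with $0\le j\le m+1$, and these are all different. Its triangles are those of the $\Sigma_i$ and the translates of $\{0,1,2\}$ and $\{-u,0,u\}$. Comparing edge lengths shows that they have different vertex sets. Then the tetrahedra have different vertex sets too, so $V\cup V'$ is the simplicial complex $\Phi_m$.

Give the edge from $x$ to $x+f_j$ the integer weight $f_j$, and the reversed edge the weight $-f_j$. The boundary of every triangle of $V$ has weight $0$, and the cycle $0,1,\dots,N-1$, which generates $\pi_1(V)$, has weight $N$. The boundary of the triangle $\{-u,0,u\}$ of $V'$ lies in $V$ and has weight $2f_{m+1}+f_m=N$, so it generates $\pi_1(V)$ as well. Hence $\Phi_m$ is a simply connected union of two solid tori along their boundaries, and therefore a 3-sphere.
\end{proof}

Let $P=\Delta_0(0)\cup\dots\cup\Delta_{m-1}(0)$. This is the cone with apex $0$ over the strip of triangles $\{f_i,f_{i+1},f_{i+2}\}$, $0\le i\le m-1$. So $P$ is a ball, all its vertices and edges lie in $\partial P$, and every set of pairwise adjacent vertices of $P$ is a simplex of $P$. Different translates of $P$ have no tetrahedron in common. The next lemma says that we are completely free to change the inside of $P$.

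\begin{lemma}\label{lem:replace}
Let $P'$ be a hollow ball with $\partial P'=\partial P$. Replacing $P+s$ by $P'+s$ for all $s\in\Z_N$ turns $\Phi_m$ into a vertex-transitive triangulation $S$ of the 3-sphere. If two vertices of $P$ are adjacent in $S$ but not in $P$, then they form an interior edge of $P'$.
\end{lemma}

\begin{proof}
The non-adjacent pairs of vertices of $P$ are the pairs $\{f_i,f_j\}$ with $i+3\le j\le m+1$. We call them \emph{long}. The length $f_j-f_i$ of a long pair satisfies
\[
f_{j-1}=f_j-f_{j-2}<f_j-f_i<f_j<N/2 .
\]
So it is not the length of an edge of $\Phi_m$, and it determines first $j$ and then $i$. Therefore a long pair is not an edge of $\Phi_m$, and it is not a translate by $s\neq0$ of a long pair. This proves the last statement.

It remains to show that no interior simplex $\sigma$ of $P'$ has the same vertices as another simplex of $S$. If $\sigma$ contains a long pair, this follows from the previous paragraph. Otherwise its vertices are pairwise adjacent in $P$, so they form an interior simplex of $P$. That simplex has been removed and belongs to no other translate of $P$. As all its edges are edges of $\Phi_m$, it does not belong to another translate of $P'$ either.
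\end{proof}

\begin{lemma}\label{lem:hamilton}
Every hollow ball is an induced subcomplex of a hollow ball whose boundary has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Let $e$ be a boundary edge of a hollow ball. If we attach a cone with a new apex over the two boundary triangles containing $e$, we get a hollow ball that contains the old one as an induced subcomplex. On the boundary, the effect is the stellar subdivision of $e$. So it is sufficient to make the boundary Hamiltonian by subdividing edges.

Let $C$ be a cycle in the boundary that misses some vertex, and let $u$ be a vertex of $C$ with a neighbour outside $C$. Then there are consecutive neighbours $x_0,x_1,\dots,x_r,v$ around $u$, with $r\ge0$, such that $ux_0$ is an edge of $C$, the vertices $x_1,\dots,x_r$ lie on $C$, the edges $ux_1,\dots,ux_r$ do not, and $v$ is not on $C$. Subdivide $ux_1,\dots,ux_r$ in this order by new vertices $z_1,\dots,z_r$. Now $x_0,z_1,\dots,z_r,v,u$ is a path, and we use it to replace the edge $x_0u$ of $C$. The new cycle misses one vertex fewer, so the result follows by induction.
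\end{proof}

\begin{theorem}\label{thm:transitive}
For any finitely many hollow balls $H_1,\dots,H_n$ there is a vertex-transitive triangulation $S$ of the 3-sphere that contains a copy of each $H_j$ as an induced subcomplex.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hamilton} we may assume that each $\partial H_j$ has a Hamiltonian cycle. Let $m$ be large.

The vertex $f_0$ has the three neighbours $0,f_1,f_2$ in $\partial P$. Let $A$ be the disc formed by the triangles of $\partial P$ that do not contain $f_0$. The cone $P_1=\{f_0\}*A$ is a hollow ball with boundary $\partial P$, and all its interior edges contain $f_0$. It contains the join of the edge $\{0,f_0\}$ with the path $f_2,f_4,f_6,\dots$, and two non-consecutive vertices of this path are not adjacent in $P_1$.

As $m$ is large, we can choose disjoint subpaths, one for each $j$, where the $j$-th subpath has as many vertices as $H_j$. Fix $j$, let $y_1,\dots,y_t$ be this subpath, and let $Q_j$ be its join with the edge $\{0,f_0\}$. Identify $y_1,\dots,y_t$, in this order, with the vertices of the Hamiltonian cycle of $\partial H_j$. The cycle divides $\partial H_j$ into two discs $D$ and $D'$ without interior vertices. Define
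\[
Q_j'=H_j\;\cup\;(\{0\}*D)\;\cup\;(\{f_0\}*D')\;\cup\;\{0,f_0,y_1,y_t\}.
\]
The first three parts form a ball bounded by the bipyramid over the cycle, and the last tetrahedron is glued on along the two triangles at the edge $y_1y_t$. So $Q_j'$ is a hollow ball with $\partial Q'_j=\partial Q_j$. Every interior simplex of $Q'_j$ contains two non-consecutive vertices of the path $y_1,\dots,y_t$. Therefore replacing each $Q_j$ by $Q_j'$ turns $P_1$ into a simplicial complex $P'$, which is a hollow ball with boundary $\partial P$. Let $S$ be the sphere given by Lemma~\ref{lem:replace}.

Let $\sigma$ be a simplex of $S$ with all its vertices in $H_j$. If $\sigma$ is a vertex or an edge $y_iy_{i+1}$, it belongs to $H_j$. Otherwise it contains two non-consecutive vertices of the path. By Lemma~\ref{lem:replace} they form an interior edge of $P'$, and this must be an interior edge of $Q_j'$. So $\sigma$ belongs to $Q'_j$. As it contains neither $0$ nor $f_0$, it belongs to $H_j$.
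\end{proof}

\section{A local operation that can be tested on spheres}\label{sec:operation}

A \emph{coloured triangulation} is a triangulation of a closed 3-manifold together with a map from its vertices to a fixed linearly ordered set of colours, such that adjacent vertices have different colours. Our operation has two steps. The first step is a triangulated version of the usual handle decomposition \cite{RS}. Its purpose is to assign every new vertex to exactly one old vertex.

\begin{definition}
Let $K$ be a coloured triangulation. The vertices of the complex $K^*$ are the pairs $(v,\sigma)$, where $\sigma$ is a simplex of $K$ and $v\in\sigma$. A set of such pairs is a simplex if it can be ordered as $(v_0,\sigma_0),\dots,(v_r,\sigma_r)$ so that
\[
\{v_0,\dots,v_r\}\subseteq\sigma_0\subseteq\sigma_1\subseteq\dots\subseteq\sigma_r
\]
and the colours of $v_0,\dots,v_r$ are non-decreasing. For a tree $T$ in $K$, the subcomplex $B(T)$ of $K^*$ consists of the simplices for which the set $\{v_0,\dots,v_r\}$ is a vertex or an edge of $T$.
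\end{definition}

Note that the vertices of $B(T)$ are exactly the pairs $(v,\sigma)$ with $v$ in $T$.

\begin{lemma}\label{lem:handles}
$K^*$ is a subdivision of $K$, and $B(T)$ is a ball for every tree $T$ in $K$.
\end{lemma}

\begin{proof}
Place $(v,\sigma)$ halfway between $v$ and the barycentre of $\sigma$. In barycentric coordinates, every point $x$ of $K$ can be written in exactly one way as $(p+q)/2$, where $p$ and $q$ are points of $K$ and $p$ is supported on the vertices at which $q$ is maximal. Indeed, we must have $q_v=\min(2x_v,t)$, and $t$ is determined by $\sum_v q_v=1$.

So $K$ is decomposed into the handles $\tau\times\tau^*$, where $\tau$ is a simplex and $\tau^*$ is its dual cell in the barycentric subdivision. Each handle is a union of products of two simplices. In each product the vertices of the first factor are ordered by colour and those of the second by inclusion. The staircase triangulations given by these orders agree on common faces, and together they form $K^*$.

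The complex $B(T)$ is the union of the handles of the vertices and edges of $T$. The handle of a vertex is a ball. Adding a leaf $v$ with the edge $e=uv$ to a tree adds the ball $(e\times e^*)\cup(\{v\}\times v^*)$ along the boundary disc $\{u\}\times e^*$. So $B(T)$ is a ball by induction.
\end{proof}

\begin{definition}\label{def:similar}
Let $T$ and $T'$ be trees in coloured triangulations $K$ and $K'$. They are \emph{similar} if there is an isomorphism $v\mapsto v'$ from $T$ to $T'$ and for each vertex $v$ of $T$ a colour-preserving isomorphism $\varphi_v:\st(v)\to\st(v')$ with $\varphi_v(v)=v'$, such that $\varphi_u$ and $\varphi_v$ agree on $\st(uv)$ for every edge $uv$ of $T$.
\end{definition}

No compatibility is required along edges that are not in $T$. This is why a tree in a complicated manifold can be similar to a spanning tree of a sphere.

\begin{lemma}\label{lem:similar}
If $T$ and $T'$ are similar, then there is an isomorphism $\varphi:B(T)\to B(T')$ with the following property. For every vertex $x$ of $B(T)$ there is an isomorphism from the star of $x$ in $K^*$ to the star of $\varphi(x)$ in $K'^*$ that maps the star of $x$ in $B(T)$ onto the star of $\varphi(x)$ in $B(T')$ and agrees with $\varphi$ there.
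\end{lemma}

\begin{proof}
Define $\varphi(v,\sigma)=(v',\varphi_v(\sigma))$. This is a bijection between the vertex sets.

Let $x=(v,\rho)$. If $(w,\sigma)$ lies in a simplex of $K^*$ together with $x$, then $\sigma$ contains $v$. As $\varphi_v$ preserves colours, the map $(w,\sigma)\mapsto(\varphi_v(w),\varphi_v(\sigma))$ is an isomorphism from the star of $x$ to the star of $\varphi(x)$. For a neighbour $w$ of $v$ in $T$ we have $\varphi_v(w)=\varphi_w(w)=w'$, so this isomorphism maps the simplices of $B(T)$ containing $x$ exactly onto those of $B(T')$ containing $\varphi(x)$. For a vertex $(w,\sigma)$ of such a simplex, either $w=v$, or $vw$ is an edge of $T$ contained in $\sigma$. In both cases its image is $(w',\varphi_w(\sigma))=\varphi(w,\sigma)$. This also shows that $\varphi$ is an isomorphism.
\end{proof}

We can now describe the second step of the operation, in which the balls $B(T)$ are replaced by patches.

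\begin{theorem}\label{thm:operation}
Let $Z_1,\dots,Z_n$ be coloured triangulations of the 3-sphere, not necessarily different, and let $T_j$ be a spanning tree of $Z_j$. Then there is a triangulation $L$ of the 2-sphere with the following property. If a closed 3-manifold $M$ has a coloured triangulation $K$ whose vertex set can be covered by disjoint trees, each similar to some $T_j$, then $M$ has a triangulation in which all vertex links are isomorphic to $L$.
\end{theorem}

\begin{proof}
Let $H_j$ be the closure of the complement of $B(T_j)$ in $Z_j^*$. It is a ball, and as $B(T_j)$ contains all vertices of $Z_j^*$, it is hollow. By Theorem~\ref{thm:transitive} there is a vertex-transitive 3-sphere $S$ that contains each $H_j$ as an induced subcomplex. Let $L$ be the vertex link of $S$. The closure $G_j$ of the complement of $H_j$ in $S$ is a ball with
\[
\partial G_j=\partial H_j=\partial B(T_j).
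\]
The balls $G_j$ are our patches. Note that $L$ and the patches do not depend on $K$.

Now let $K$ be as in the statement. The balls $B(T)$ belonging to the given trees are pairwise disjoint and contain all vertices of $K^*$. For each of these trees $T$, choose a similar tree $T_j$ and an isomorphism $\varphi$ as in Lemma~\ref{lem:similar}. Remove the interior of $B(T)$ and glue in a copy of $G_j$, using $\varphi$ to identify the boundaries. The resulting manifold is $M$.

As $H_j$ is induced in $S$, every interior simplex of $G_j$ has a vertex that is interior to $G_j$. So no two simplices of the result have the same vertices, and the result is a triangulation.

An interior vertex of a copy of $G_j$ has the same link as in $S$. Every other vertex $x$ lies in exactly one of the spheres $\partial B(T)$, and its link is the union of two discs along their common boundary. The first disc is the link of $\varphi(x)$ in $G_j$. The second is the part of the link of $x$ in $K^*$ that lies outside $B(T)$. By Lemma~\ref{lem:similar}, the second disc is isomorphic to the link of $\varphi(x)$ in $H_j$, by an isomorphism that agrees with $\varphi$ on the boundary. So the link of $x$ is isomorphic to the link of $\varphi(x)$ in $G_j\cup H_j=S$, which is $L$.
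\end{proof}

\section{The effect of the operation on orientable 3-manifolds}\label{sec:covers}

It remains to find finitely many test spheres that account for all closed orientable 3-manifolds. We will use the following result.

\begin{theorem}[Hilden, Lozano, Montesinos, Whitten \cite{HLMW}]\label{thm:hlmw}
Every closed orientable 3-manifold is a covering of $S^3$ branched over the Borromean rings such that all branching indices are $1$, $2$ or $4$.
\end{theorem}

Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_7\subset S^3$ consist of four \emph{parts} lying in disjoint 3-balls: the Borromean rings $\Lambda_1\cup\Lambda_2\cup\Lambda_3$, a Hopf link $\Lambda_4\cup\Lambda_5$, and two unknots $\Lambda_6$ and $\Lambda_7$. Choose a base point $o$ outside these balls. For each $j$ choose an arc $\alpha_j$ from $o$ to $\Lambda_j$ that avoids the balls of the other parts, and let $\mu_j$ be the corresponding meridian. We write $a,b,c,d$ for $\mu_4,\mu_5,\mu_6,\mu_7$. The group $\pi=\pi_1(S^3\setminus\Lambda,o)$ is the free product of four \emph{factors}: the group $\pi_B$ of the Borromean rings, $\langle a,b\rangle\cong\Z^2$, $\langle c\rangle$ and $\langle d\rangle$.

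A transitive right action of $\pi$ on a finite set $X$ defines a closed 3-manifold $M(X)$ that covers $S^3$ branched over $\Lambda$, with $X$ as the fibre over $o$. We call the elements of $X$ \emph{sheets} and the cycles of $\mu_j$ on $X$, including those of length 1, \emph{$j$-cycles}. By lifting $\alpha_j$, the $j$-cycles correspond to the points over the end of $\alpha_j$, and the length of a cycle is the branching index at that point.

In the same way, an orbit $O$ of one of the four factors defines a covering $M(O)$ of $S^3$ branched over the corresponding part. The \emph{orbit graph} of $X$ is the bipartite graph that joins each sheet to the four orbits containing it, one for each factor.

\begin{lemma}\label{lem:sum}
If the orbit graph of $X$ is a tree, then $M(X)$ is a connected sum of the manifolds $M(O)$, where $O$ runs over the orbits of the four factors.
\end{lemma}

\begin{proof}
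The preimage of the complement of the four balls consists of one copy of this punctured 3-sphere for each sheet. The preimage of the ball of a factor has one component for each of its orbits $O$, namely $M(O)$ with $|O|$ open balls removed. These pieces are glued along 2-spheres according to the edges of the orbit graph.
\end{proof}

We will use two kinds of orbits with $M(O)\cong S^3$. The first is a cyclic covering branched over a single unknotted component. Note that all seven components of $\Lambda$ are unknotted. The second is the regular action of $\Z_2\times\Z_q$ for the Hopf link, which corresponds to the map $(z,w)\mapsto(z^2,w^q)$ on $\mathbb{C}^2$. In the following definitions, a generator fixes all sheets on which its action is not specified.

\medskip
\noindent{\bf The test spheres.} For $k=(k_1,k_2,k_3)\in\{1,2,4\}^3$ let $q=k_1+k_2+k_3-2$, so that $1\le q\le 10$. Let $Y_k$ be the disjoint union of $\Z_2\times\Z_q$, a set $R$ of $2q+1$ sheets, and one more sheet $y_*$. The action is as follows.
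\begin{itemize}
\item The group $\pi_B$ acts on $R$ through its abelianization, with $\mu_1,\mu_2,\mu_3$ acting as disjoint cycles of lengths $k_1,k_2,k_3$. This is possible as $q+2\le 2q+1$. There are $(2q+1)-(q-1)=q+2$ orbits on $R$.
\item The generators $a$ and $b$ act on $\Z_2\times\Z_q$ by adding $(1,0)$ and $(0,1)$.
\item The generator $c$ acts as a cycle of length $q+3$ that contains one sheet of each of the $q+2$ orbits on $R$ and one sheet of $\Z_2\times\Z_q$.
\item The generator $d$ exchanges $y_*$ with a sheet of $R$.
\end{itemize}
The orbit graph is a tree, so $M(Y_k)\cong S^3$ by Lemma~\ref{lem:sum}.

\medskip
\noindent{\bf The covering for a given manifold.} Let $M$ be a closed orientable 3-manifold. By Theorem~\ref{thm:hlmw}, it is given by a transitive action of $\pi_B$ on a set $X_0$ in which all cycles of $\mu_1,\mu_2,\mu_3$ have length 1, 2 or 4. For $j\le 3$ choose a \emph{leader} in every $j$-cycle on $X_0$. For $x\in X_0$ let $k_j(x)$ be the length of the $j$-cycle of $x$ if $x$ is its leader, and $1$ otherwise. This defines a triple $k(x)$, and we let $q=k_1(x)+k_2(x)+k_3(x)-2$ as before.

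For each $x\in X_0$ we add new sheets: two sets $A_x$ and $B_x$ of $2q$ sheets each, and a sheet $z_x$. Let $C_x=\{x\}\cup A_x\cup B_x\cup\{z_x\}$, and let $X$ be the union of the sets $C_x$. The action is as follows.
\begin{itemize}
\item The group $\pi_B$ acts on $X_0$ as before and fixes all new sheets.
\item The generator $a$ acts on $A_x$ with $q$ cycles of length 2, and $b$ acts on $B_x$ with two cycles of length $q$. So $a$ and $b$ commute.
\item The generator $c$ acts on $C_x$ as a cycle of length $q+3$ that contains $x$ and one sheet of each of these $q+2$ cycles.
\item The generator $d$ exchanges $z_x$ with a sheet $w_x\in A_x$.
\end{itemize}
Again the orbit graph is a tree. All orbits except $X_0$ give 3-spheres, so $M(X)\cong M$.

The Hopf link is what makes the two constructions fit together. In $Y_k$ the nontrivial cycles of $a$ and $b$ overlap, while in $C_x$ they are disjoint. This compensates for the sheets that are joined by $\pi_B$ in $Y_k$ but not in $C_x$.

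\begin{lemma}\label{lem:assign}
We have $|C_x|=|Y_{k(x)}|\le 42$. Moreover, each $j$-cycle on $X$, $1\le j\le 7$, can be assigned to one element of $X_0$ so that the following holds for all $x\in X_0$.
\begin{enumerate}[(i)]
\item For each $j$, the $j$-cycles assigned to $x$ have the same lengths, with multiplicities, as the $j$-cycles on $Y_{k(x)}$.
\item Each $j$-cycle assigned to $x$ meets $C_{x\mu_j^i}$ for some $0\le i\le 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets have $4q+2$ elements. For $j\ge4$ we assign to $x$ the $j$-cycles contained in $C_x$. By construction, $a,b,c,d$ have the same cycle types on $C_x$ as on $Y_{k(x)}$.

Let $j\le 3$, and consider a $j$-cycle on $X_0$ with length $\ell$ and leader $x$. We assign it to $x$. Each of the $4q+1\ge 5$ new sheets in $C_x$ is a $j$-cycle of length 1. We assign one of these to each of the other $\ell-1$ elements of the cycle, and the rest to $x$. For an element that is not a leader, we also assign to it the $j$-cycles formed by its own new sheets. Now every $x\in X_0$ has one $j$-cycle of length $k_j(x)$ and $|C_x|-k_j(x)$ further $j$-cycles of length 1, exactly as in $Y_{k(x)}$.
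\end{proof}

Fix a finite generating set of $\pi$ that is closed under inverses and consists of generators of $\pi_B$, including $\mu_1,\mu_2,\mu_3$, and of $a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}$. Let $\Gamma$ be the finite set of elements of $\pi$ given by words of length at most $400$. The \emph{distance} between two sheets is the length of a shortest word that maps one to the other. Any two sheets of $Y_k$ are at distance at most 41, and so are any two sheets of $C_x$. By Lemma~\ref{lem:assign}, every cycle assigned to $x$ contains a sheet at distance at most 44 from $x$.

\begin{lemma}\label{lem:words}
Let $x\in X_0$, let $x'\in X$ be at distance at most $44$ from $x$, and let $y'$ be any sheet of any $Y_k$. Then there is a $g\in\Gamma$ with $xg=x'$ and $y_*g=y'$.
\end{lemma}

\begin{proof}
Choose a word $h$ of length at most 41 with $y_*h=y'$, and a word of length at most 85 that maps $x$ to $x'h^{-1}$. We follow the second word in $X$, starting at $x$, and modify each letter $d^{\pm1}$. If it fixes the current sheet, we delete it. Otherwise it exchanges two sheets $w=w_{\bar x}$ and $z=z_{\bar x}$ for some $\bar x\in X_0$. As $a$ fixes $z$ and $d$ fixes $wa$, we have
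\[
w\cdot adad=z\qquad\text{and}\qquad z\cdot dada=w ,
\]
so we can replace the letter by $adad$ or $dada$. The new word $g'$ has length at most 340 and still maps $x$ to $x'h^{-1}$.

In $Y_k$, the sheet $y_*$ is fixed by $\pi_B$, $a$, $b$ and $c$. As $a$ also fixes $y_*d$, the words $adad$ and $dada$ fix $y_*$ too. So $y_*g'=y_*$, and $g=g'h$ has the required properties.
\end{proof}

\noindent{\bf The triangulations.} For each $g\in\Gamma\setminus\{1\}$ choose a simple loop at $o$ in $S^3\setminus\Lambda$ that represents $g$. For each $j$ and each $g\in\Gamma$ choose an arc from $o$ to the end of $\alpha_j$ that is homotopic to $g\alpha_j$, through paths that meet $\Lambda$ only in their common endpoint. By general position we may assume that all these loops and arcs are disjoint except for their endpoints. Let $K_0$ be a triangulation of $S^3$ in which they are subcomplexes and $\Lambda$ is an induced subcomplex. The latter can be achieved by a barycentric subdivision.

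Remove an edge $\varepsilon_g$ from the loop for $g$, and remove the last edge $\varepsilon_{j,g}$ from the arc for $j$ and $g$, together with its endpoint on $\Lambda$. What remains of the loops and arcs is a tree that avoids $\Lambda$. As $\Lambda$ is induced, $S^3\setminus\Lambda$ deformation retracts onto the subcomplex induced by the vertices outside $\Lambda$, so this subcomplex is connected. We extend our tree to a spanning tree $U_0$ of it. For each $j$, let $U_j$ be the path obtained by removing one edge from the cycle $\Lambda_j$. The trees $U_0,U_1,\dots,U_7$ partition the vertex set of $K_0$. None of these choices depends on $M$.

For a finite transitive $\pi$-set $X$, let $K(X)$ be the lift of $K_0$ to $M(X)$. It is a simplicial complex: a lift of a simplex in $\Lambda$ is determined by any of its vertices, and every other simplex has a vertex outside $\Lambda$, whose lift determines the lift of the simplex. We order the vertices of $K_0$ and colour each vertex of $K(X)$ by its image in $K_0$.

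The preimage of $U_0$ consists of one copy of $U_0$ for each sheet, and the preimage of $U_j$ consists of one copy of $U_j$ for each $j$-cycle. The lift of $\varepsilon_g$ that starts in the copy for the sheet $x$ ends in the copy for $xg$. The lift of $\varepsilon_{j,g}$ that starts there ends in the copy for the $j$-cycle containing $xg$.

\begin{lemma}\label{lem:trees}
Let $X$ be the $\pi$-set constructed above for $M$. Then the vertex set of $K(X)$ can be covered by disjoint trees, each of which is similar to a spanning tree of some $K(Y_k)$.
\end{lemma}

\begin{proof}
Let $x\in X_0$ and $Y=Y_{k(x)}$. By Lemma~\ref{lem:assign} we can choose a bijection $\beta:C_x\to Y$ with $\beta(x)=y_*$, and for each $j$ a length-preserving bijection, also denoted by $\beta$, from the $j$-cycles assigned to $x$ to the $j$-cycles on $Y$.

Take the copies of $U_0$ in $K(X)$ for the sheets in $C_x$ and the copies of $U_1,\dots,U_7$ for the cycles assigned to $x$. In $K(Y)$ take all copies of $U_0,\dots,U_7$. We connect each of these copies by one edge to the copy for $x$, respectively $y_*$.
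\begin{itemize}
\item For a sheet $x'\in C_x\setminus\{x\}$, Lemma~\ref{lem:words} gives a $g\in\Gamma\setminus\{1\}$ with $xg=x'$ and $y_*g=\beta(x')$. We add the lifts of $\varepsilon_g$ that start in the copies for $x$ and $y_*$.
\item For a $j$-cycle $\gamma$ assigned to $x$, Lemma~\ref{lem:words} gives a $g\in\Gamma$ with $xg\in\gamma$ and $y_*g\in\beta(\gamma)$. We add the lifts of $\varepsilon_{j,g}$ that start in the copies for $x$ and $y_*$.
\end{itemize}
This gives a tree $T_x$ in $K(X)$, a spanning tree $T'$ of $K(Y)$, and a colour-preserving isomorphism $v\mapsto v'$ between them. The trees $T_x$, $x\in X_0$, are disjoint and cover all vertices of $K(X)$.

It remains to define the isomorphisms $\varphi_v$ of Definition~\ref{def:similar}. Let $\bar v$ be the image of $v$ and $v'$ in $K_0$. If $\bar v\notin\Lambda$, then $\st(v)$ and $\st(v')$ both project isomorphically onto $\st(\bar v)$. If $\bar v\in\Lambda$, then both are cyclic coverings of $\st(\bar v)$ branched along the two edges of $\Lambda$ at $\bar v$, and they have the same degree because $\beta$ preserves lengths. In both cases, for any two tetrahedra of $\st(v)$ and $\st(v')$ with the same colours there is a colour-preserving isomorphism $\st(v)\to\st(v')$ that maps the first to the second.

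Root $T_x$ at the vertex $x$ over $o$, where there is only one choice for the isomorphism, and proceed away from the root. Let $\varphi_u$ be defined and let $v$ be a child of $u$. Then $v'$ is the only neighbour of $u'$ with the colour of $v$. This is clear if $\bar u\notin\Lambda$. If $\bar u\in\Lambda$, then the edge $uv$ lies over an edge of $\Lambda$, and such an edge has only one lift at $u'$. So $\varphi_u(v)=v'$. Choose a tetrahedron $t$ containing $uv$, and let $\varphi_v$ be a colour-preserving isomorphism with $\varphi_v(t)=\varphi_u(t)$. Then $\varphi_u$ and $\varphi_v$ agree on $t$. As consecutive tetrahedra around $uv$ share a triangle, they agree on all of $\st(uv)$. So $T_x$ and $T'$ are similar.
\end{proof}

There are 27 spheres $K(Y_k)$, they do not depend on $M$, and each has only finitely many spanning trees. Let $L$ be the triangulation that Theorem~\ref{thm:operation} gives for the list of all these spheres with all their spanning trees. By Lemma~\ref{lem:trees}, that theorem applies to the triangulation $K(X)$ of $M(X)\cong M$. This proves our main result.

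\setcounter{theorem}{0}
\begin{theorem}
There is a triangulation $L$ of the 2-sphere such that every closed orientable 3-manifold has a triangulation in which the link of every vertex is isomorphic to $L$.
\end{theorem}

\section{Future work}

The link $L$ is obtained by a finite procedure, but it is enormous, while the five links of \cite{CT} are small. We do not know how few vertices a link as in Theorem~\ref{thm:main} can have. It would also be interesting to know whether the triangulations can be chosen as flag complexes. The theorem would then become a statement about graphs in which all vertex neighbourhoods are isomorphic.

Like the results of \cite{CT} and \cite{BMM}, our theorem is only proven for orientable manifolds. Theorem~\ref{thm:operation} does not need orientability, so what is missing for the non-orientable case is a replacement for Section~\ref{sec:covers}.

Finally, we saw that one link type is never sufficient in even dimensions. We do not know whether it is sufficient in any odd dimension larger than three.

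\end{document}
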